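\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Operators with prescribed extended eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{extended spectrum} of a bounded linear operator $T$ on a complex Banach space is the set of scalars $\lambda$ for which the equation $TX=\lambda XT$ has a nonzero bounded solution $X$.

This paper determines which sets occur as extended spectra, and so answers the questions raised by Shkarin in 2007. On every separable, infinite dimensional Banach space, the extended spectra of compact operators are exactly the $F_\sigma$ sets that contain $1$. Each such set is attained by a quasinilpotent operator whose approximation numbers decay as fast as desired. On a Hilbert space, or any reflexive space, the same sets are the extended spectra of all bounded operators. For bounded operators on arbitrary separable Banach spaces, the extended spectra are exactly the analytic sets that contain $1$. The method also gives an injective compact operator whose spectral radius algebra, in the sense of Lambert and Petrovic, equals its commutant.
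\end{abstract}

\tableofcontents

\section{Introduction}

All Banach spaces in this paper are complex, and $\B(E)$ stands for the algebra of bounded linear operators on $E$. Given $T\in\B(E)$, a scalar $\lambda$ is an \emph{extended eigenvalue} of $T$ if $TX=\lambda XT$ for some nonzero $X\in\B(E)$, and then $X$ is an \emph{extended eigenoperator}. The set of extended eigenvalues is the \emph{extended spectrum} $\Ext(T)$. It always contains $1$, and the solutions for $\lambda=1$ form the commutant $\{T\}'$.

The notion goes back to the extension of Lomonosov's theorem by Brown \cite{Br} and by Kim, Moore and Pearcy \cite{KMP}: a nonscalar operator with a compact extended eigenoperator has a nontrivial hyperinvariant subspace. Much of the later work computes $\Ext(T)$ for concrete operators. Biswas, Lambert and Petrovic \cite{BLP} obtained $(0,\infty)$ for the Volterra operator. Lacruz, Le\'on-Saavedra, Petrovic and Zabeti \cite{LLPZ} obtained $(0,1]$ for the Ces\`aro operator on $L^p[0,1]$ and $\{1\}$ for the Ces\`aro operator on $L^p[0,\infty)$. Bilateral weighted shifts give annuli \cite{S}; see also \cite{BP,BS}.

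Shkarin \cite{S} proved that $\Ext(T)$ is an $F_\sigma$ set when $E$ is separable and reflexive, and that some compact quasinilpotent operator on Hilbert space has $\Ext(T)=\{1\}$. He asked which sets are the extended spectra of bounded, of compact, and of compact quasinilpotent operators, on Hilbert space and on Banach spaces \cite[Question 4.2]{S}. He also asked which Banach spaces carry a compact quasinilpotent operator with $\Ext(T)=\{1\}$ \cite[Question 4.3]{S}. The corresponding problem for the point spectrum was solved by Nikolskaia \cite{N} and Kaufman \cite{K}.

Our aim is to answer Shkarin's questions for separable spaces. We prove the following.
\begin{enumerate}
\item On every separable, infinite dimensional Banach space, a set is the extended spectrum of a compact operator if and only if it is an $F_\sigma$ set containing $1$. The operator can be taken quasinilpotent, with arbitrarily small approximation numbers (Theorem \ref{compact}). On a reflexive space, bounded operators give no further sets (Corollary \ref{reflexive}).
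\item A set is the extended spectrum of a bounded operator on some separable Banach space if and only if it is analytic and contains $1$ (Theorem \ref{analytic}).
\item Every separable, infinite dimensional Banach space carries an injective compact quasinilpotent operator whose spectral radius algebra and Deddens algebra both equal its commutant (Theorem \ref{radius}).
\end{enumerate}

Shkarin's example comes from a Baire category argument and Apostol's theorem on similarity orbits. We use instead a direct construction, based on one observation: \emph{any} invariant subspace of a nilpotent operator gives rise to the kernel of a power of a suitable small perturbation on a larger space. Extended eigenoperators preserve the kernels of powers, so by repeating the perturbation we can force them to preserve a prescribed countable family of subspaces. With enough subspaces, they must come from an algebra chosen in advance. This last step uses the familiar graph argument from the theory of reflexive algebras, as in Deddens and Fillmore \cite{DF}. The overall scheme is in the spirit of the realization theorems for endomorphism rings of Corner \cite{C} and Brenner \cite{Bre}.

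The plan of the paper is the following.

In section \ref{sec:necessary} we prove that the conditions on the extended spectrum are necessary.

In section \ref{sec:modules} we introduce an algebra that contains the intended extended eigenoperators, and we prove three lemmas about its nilpotent modules.

In section \ref{sec:towers} we assemble these modules into an operator whose extended eigenoperators all come from that algebra.

In section \ref{sec:radius} we apply the simplest case of the construction to spectral radius algebras.

In sections \ref{sec:compact} and \ref{sec:analytic} we realize the $F_\sigma$ sets and the analytic sets, respectively.

In section \ref{sec:problems} we collect some questions that remain.

\section{The complexity of the extended spectrum}
\label{sec:necessary}

For reflexive spaces the next result is Proposition 4.1 of Shkarin \cite{S}. We adapt his argument so that it covers compact operators on any separable space.

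\begin{proposition}\label{fsigma}
If $E$ is separable and $T\in\B(E)$ is weakly compact, then $\Ext(T)$ is an $F_\sigma$ set.
\end{proposition}

\begin{proof}
Let $(x_j)$ be dense in $E$ and let $(f_i)$ be a sequence in $E^*$ that separates points. Let $A_{nij}$ be the set of $\lambda$ for which there is $X$ with $\|X\|\le n$, $TX=\lambda XT$ and $f_i(TXx_j)=1$. Suppose that $\lambda_k\in A_{nij}$, with corresponding operators $X_k$, and that $\lambda_k\to\lambda$. Since $T$ is weakly compact, the weak limit $Yx$ of $TX_kx$ along a fixed free ultrafilter exists for every $x$, and it defines $Y\in\B(E)$. We have $f_i(Yx_j)=1$, and $T(TX_k)=\lambda_k(TX_k)T$ gives $TY=\lambda YT$. Hence the closure of $A_{nij}$ lies in $\Ext(T)$.

If $\lambda\in\Ext(T)$ belongs to no $A_{nij}$, then a corresponding eigenoperator satisfies $TX=0=\lambda XT$. Then either $\lambda=0$, or $XT=0$ and $\Ext(T)=\C$. Thus $\Ext(T)$ is either $\C$ or the union of the closures of the sets $A_{nij}$, possibly together with $\{0\}$.
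\end{proof}

Recall that a subset of $\C$ is \emph{analytic} if it is a continuous image of a Polish space.

\begin{proposition}\label{suslin}
If $E\ne\{0\}$ is separable and $T\in\B(E)$, then $\Ext(T)$ is analytic.
\end{proposition}

\begin{proof}
The closed unit ball $U$ of $\B(E)$ is Polish in the strong operator topology. The set of pairs $(\lambda,X)$ with $TX=\lambda XT$ is closed in the Polish space $\C\times(U\setminus\{0\})$, and its projection on $\C$ is $\Ext(T)$.
\end{proof}

\section{Nilpotent modules}
\label{sec:modules}

Fix Banach spaces $\K_1,\K_2,\dots$ and operators $N_n\in\B(\K_n)$; they will be specified in each application. Let $\K$ be the algebraic direct sum of the spaces $\K_n$, and let $N$ be the direct sum of the operators $N_n$. Let $\R=\C[t]\oplus(\C[t]\otimes\K)$. We write its elements as finite sums
\begin{equation}\label{element}
a=p(t)+\sum_{i\ge0}t^i\,v(\kappa_i),\qquad p(t)=\sum_{i\ge 0}p_it^i,\quad \kappa_i\in\K,
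\end{equation}
where $v(\kappa)=1\otimes\kappa$. It is an associative algebra under the rules
\begin{equation}\label{rules}
v(\kappa)\,t=t\,v(N\kappa),\qquad v(\kappa)\,v(\kappa')=0.
\end{equation}
Notice that if $\lambda\neq0$ and $N\kappa=\lambda^{-1}\kappa$, then $t\,v(\kappa)=\lambda\,v(\kappa)\,t$. More generally, for $\mu\in\C$,
\begin{equation}\label{commutator}
ta-\mu at=(1-\mu)\,t\,p(t)+\sum_{i\ge0}t^{i+1}v(\kappa_i-\mu N\kappa_i).
\end{equation}

By a \emph{module} we mean a separable Banach space $F$ with a unital homomorphism $a\mapsto a_F$ from $\R$ into $\B(F)$ such that
\begin{enumerate}
\item $t_F$ is nilpotent, and
\item the map $\kappa\mapsto v(\kappa)_F$ is bounded on each $\K_n$ and vanishes on all but finitely many of them.
\end{enumerate}
An index $n$ is \emph{active} for $F$ if this map does not vanish on $\K_n$. To define a module it suffices to give operators $t_F$ and $v(\kappa)_F$, linear in $\kappa$, that satisfy these two conditions and (\ref{rules}). Submodules are always closed. We often write $aw$ for $a_Fw$.

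The \emph{generators} are $t$ and the elements $v(\kappa)$ with $\kappa$ in the unit ball of some $\K_n$. They are uniformly bounded on each module. If $t_F^d=0$, then (\ref{rules}) shows that every product of $d+1$ generators vanishes on $F$.

An \emph{extension} of $F$ is a module of the form $F'=F\oplus C$, a direct sum of Banach spaces, for which the projection onto $F$ is a module map. Our first lemma is the observation mentioned in the introduction.

\begin{lemma}\label{kernel}
Let $M$ be a submodule of $F$, let $\pi\colon F\to F/M$ be the quotient map, and let $t_F^d=0$. There are an extension $F'=F\oplus(F/M)^d$ and a bounded operator $\omega\colon F'\to F/M$ such that
\[
\ker t_{F'}^d=M\oplus(F/M)^d,\qquad \omega\, t_{F'}^d(w,f_1,\dots,f_d)=\pi w .
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
t(w,f_1,\dots,f_d)&=(tw,\ \pi w,\ f_1,\dots,f_{d-1}),\\
v(\kappa)(w,f_1,\dots,f_d)&=\bigl(v(\kappa)w,\ v(N\kappa)f_1,\dots,v(N^d\kappa)f_d\bigr).
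\end{align*}
Both $v(\kappa)t$ and $t\,v(N\kappa)$ send $(w,f_1,\dots,f_d)$ to
\[
\bigl(v(\kappa)tw,\ v(N\kappa)\pi w,\ v(N^2\kappa)f_1,\dots,v(N^d\kappa)f_{d-1}\bigr),
\]
and clearly $v(\kappa)v(\kappa')=0$. Moreover,
\[
t^d(w,f_1,\dots,f_d)=(0,\ \pi t^{d-1}w,\dots,\pi tw,\ \pi w).
\]
Thus $t^{2d}=0$, the kernel of $t^d$ is as stated, and we may take for $\omega$ the last coordinate.
\end{proof}

Next we need a supply of cyclic modules. Let $m\ge1$, and let $\varphi$ be a linear map from $\K$ onto a separable Banach space $Y$, bounded on each $\K_n$ and zero on all but finitely many of them. Put $Q(\varphi,m)=\C^m\oplus Y^m$. Let $u_0,\dots,u_{m-1}$ be the basis of $\C^m$, and for $0\le i<m$ let $y^{(i)}$ be the copy of $y\in Y$ in the $i$th factor. With the convention $u_m=y^{(m)}=0$, define
\[
tu_i=u_{i+1},\qquad ty^{(i)}=y^{(i+1)},\qquad v(\kappa)u_i=\varphi(N^i\kappa)^{(i)},\qquad v(\kappa)y^{(i)}=0.
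\]
Both $v(\kappa)t$ and $t\,v(N\kappa)$ send $u_i$ to $\varphi(N^{i+1}\kappa)^{(i+1)}$ and vanish on $Y^m$, so $Q(\varphi,m)$ is a module. For $a$ as in (\ref{element}) we have
\begin{equation}\label{cyclic}
au_0=\sum_{i<m}p_iu_i+\sum_{i<m}\varphi(\kappa_i)^{(i)},
\end{equation}
and therefore $\R u_0=Q(\varphi,m)$. Combining (\ref{commutator}) and (\ref{cyclic}) gives the following.

\begin{lemma}\label{test}
Let $\mu\ne1$ and let $a$ be as in (\ref{element}). If $ta-\mu at$ vanishes on $Q(\varphi,m)$, then $p_i=0$ and $\varphi(\kappa_i-\mu N\kappa_i)=0$ for $0\le i\le m-2$.
\end{lemma}

The last lemma of this section is the graph argument.

\begin{lemma}\label{graph}
Let $F$ be a module with $t_F^m=0$, and suppose that $v(\kappa)_F=\Phi(\varphi(\kappa))$ for some bounded linear map $\Phi\colon Y\to\B(F)$. Put $Q=Q(\varphi,m)$. There is a countable family of submodules of $F\oplus Q$, which includes $F$ and $Q$, with the following property. If a bounded operator $Z$ on $F\oplus Q$ leaves all of them invariant, then $Z|_F=a_F$ for some $a\in\R$.
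\end{lemma}

\begin{proof}
For $w\in F$ we have $aw=\sum_{i<m}p_it^iw+\sum_{i<m}t^i\Phi(\varphi(\kappa_i))w$. By (\ref{cyclic}), the map $au_0\mapsto aw$ is well defined and bounded from $Q$ into $F$. Hence
\[
G_w=\{(aw,au_0)\colon a\in\R\}
\]
is a closed submodule, and it is the graph of that map. Take the family formed by $F$, $Q$ and the submodules $G_w$, with $w$ in a countable dense subset $W$ of $F$.

Since $Z$ preserves $Q=\R u_0$, there is $a\in\R$ with $Z(0,u_0)=(0,au_0)$. Let $w\in W$ and write $Z(w,0)=(w',0)$. Then $(w',au_0)=Z(w,u_0)\in G_w$, so that $w'=aw$. The result follows by continuity.
\end{proof}

\section{Towers of modules and their limit operators}
\label{sec:towers}

For $T\in\B(E)$, $s>0$ and $x\in E$, put
\[
\|x\|_{T,s}=\Bigl(\sum_{n=0}^\infty s^{2n}\|T^nx\|^2\Bigr)^{1/2}\in[0,\infty].
\]
When $T$ is quasinilpotent, we denote by $\G_T$ the set of all $X\in\B(E)$ for which there is a positive integer $c$ such that
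\begin{equation}\label{growth}
\|Xx\|_{T,s}\le c\,\|x\|_{T,cs}\qquad (x\in E,\ s=1,2,\dots).
\end{equation}
If (\ref{growth}) holds for some $c$, then it holds for every larger $c$. Every extended eigenoperator belongs to $\G_T$, because $TX=\mu XT$ implies $\|T^nXx\|\le|\mu|^n\|X\|\,\|T^nx\|$.

\begin{lemma}\label{perturb}
Let $R\in\B(E)$ be nilpotent, let $\sigma>0$ and put $\beta=\sum_{i\ge0}\sigma^i\|R^i\|$. If $\|T-R\|\le1/(2\sigma\beta)$, then $\|x\|_{T,\sigma}\le2\|x\|_{R,\sigma}$ for all $x\in E$. In particular, the spectral radius of $T$ is at most $1/\sigma$.
\end{lemma}

\begin{proof}
Put $\xi_n=\sigma^n\|T^nx\|$. The identity $T^n=R^n+\sum_{i<n}R^i(T-R)T^{n-1-i}$ gives
\[
\xi_n\le\sigma^n\|R^nx\|+\frac1{2\beta}\sum_{i<n}\sigma^i\|R^i\|\,\xi_{n-1-i}.
\]
By Young's inequality for convolutions, the $\ell^2$ norm $\eta$ of any initial segment of $(\xi_n)$ satisfies $\eta\le\|x\|_{R,\sigma}+\eta/2$. This proves the first assertion, which in turn shows that $\sigma^n\|T^n\|$ is bounded.
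\end{proof}

We shall build modules $F_0=\{0\},F_1,F_2,\dots$, each an extension of the preceding one, as an increasing sequence of subspaces of a Banach space $E$. We work in either of two settings.
\begin{enumerate}
\item[(A)] The space $E$ is given, together with a biorthogonal sequence $(e_i,e_i^*)_{i\ge1}$ that need not be complete. All modules are finite dimensional, $F_k=\spn\{e_1,\dots,e_{n_k}\}$, and $P_kx=\sum_{i\le n_k}e_i^*(x)e_i$.
\item[(B)] The spaces $\K_n$ are separable, each $F_{k+1}$ is the $\ell^1$ sum of $F_k$ and another Banach space, $E$ is the completion of $\bigcup_kF_k$, and $P_k$ is the natural projection onto $F_k$.
\end{enumerate}
In both settings $P_jP_k=P_kP_j=P_j$ for $j\le k$. For a generator $g$ we put $g_k=g_{F_k}P_k\in\B(E)$, and we write $T_k=t_{F_k}P_k$. In setting (B) the projections are contractive, so the norms used at stage $k$ do not depend on the later stages.

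\begin{lemma}\label{place}
Suppose that $F_k$ has been built. Let $F_k\oplus C$ be an extension, finite dimensional in setting {\rm (A)}, and let $\varepsilon>0$. After identifying $C$ with the span of the next $\dim C$ vectors $e_i$ in setting {\rm (A)}, or renorming $C$ in setting {\rm (B)}, the extension becomes a module $F_{k+1}$ with $\|g_{k+1}-g_k\|\le\varepsilon$ for every generator $g$.
\end{lemma}

\begin{proof}
A generator acts by $g(w,c)=(g_{F_k}w,\ g'w+g_Cc)$, where the operators $g'$ and $g_C$ are uniformly bounded. We must make them uniformly small. Choose $d$ so that all products of $d+1$ generators vanish on $C$, and let $0<\theta<1$.

In setting (A), the spans of the ranges of the products of $l$ generators on $C$ decrease to $\{0\}$ as $l$ increases. Hence $C$ has a basis $c_1,\dots,c_r$ such that every $g_C$ maps each $c_i$ into $\spn\{c_l\colon l>i\}$. In the basis $(\theta^{-i}c_i)$, all matrix entries of $g'$ and $g_C$ are $O(\theta)$, uniformly in $g$. Identify $\theta^{-i}c_i$ with $e_{n_k+i}$ and take $\theta$ small.

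In setting (B), give $C$ the equivalent norm $\|c\|_\theta=\sup\theta^{d+1-l}\|hc\|$, where $0\le l\le d$ and $h$ runs over the products of $l$ generators, the empty product being the identity. Then $\|g_Cc\|_\theta\le\theta\|c\|_\theta$ and $\|g'w\|_\theta=O(\theta)\|w\|$. Again take $\theta$ small.
\end{proof}

Now we describe the construction. Put $\delta_0=1$. At step $k\ge0$ we choose an extension of $F_k$, we place it by Lemma \ref{place} with some $\varepsilon\le\delta_k/2$, and then we choose a \emph{tolerance} $0<\delta_{k+1}\le\delta_k/2$. We also \emph{mark} countably many submodules of $F_{k+1}$, always including $\{0\}$. The steps are of three kinds, taken in turn.

\medskip
\noindent\emph{Graph steps} ($k\equiv0\bmod 3$). Choose $m>k$ such that $t_{F_k}^m=0$ and no index larger than $m$ is active for $F_k$. In setting (A) let $\varphi(\kappa)=v(\kappa)_{F_k}$, regarded as a map onto its range. In setting (B) let $\varphi$ be the projection of $\K$ onto $\K_1\oplus\dots\oplus\K_m$. Take the direct sum of modules $F_{k+1}=F_k\oplus Q(\varphi,m)$, and mark the submodules given by Lemma \ref{graph}.

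\medskip
\noindent\emph{Kernel steps} ($k\equiv1\bmod 3$). Select a marked submodule $M$ of some $F_j$ with $j\le k$. Only countably many submodules are ever marked, so we can and do arrange that each of them is selected infinitely often. Let $F_{k+1}$ be the extension given by Lemma \ref{kernel} for the submodule
\[
M_k=\{x\in F_k\colon P_jx\in M\}
\]
of $F_k$, with its associated $d$, $\pi$ and $\omega$. After placing it, put $\Lambda=(\sum_{n<d}\|T_{k+1}^n\|^2)^{1/2}$ and choose a positive integer $s$ with
\begin{equation}\label{choice}
2k^d\Lambda\,\|\omega P_{k+1}\|\le s/k.
\end{equation}
Then take $\delta_{k+1}$ no larger than the bound in Lemma \ref{perturb} for $R=T_{k+1}$ and $\sigma=ks$.

\medskip
\noindent\emph{Free steps} ($k\equiv2\bmod 3$). Take any extension, possibly $F_{k+1}=F_k$.

\medskip
We call such a sequence a \emph{tower}. In an application we may choose the free steps as we please, and we may decrease $\varepsilon$ and $\delta_{k+1}$ at any step. The operators $T_k$ and $v(\kappa)_{F_k}P_k$ converge in norm to operators $T$ and $V(\kappa)$ on $E$, and
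\begin{equation}\label{limit}
\|T-T_k\|\le\delta_k,\qquad P_kT=T_k,\qquad P_kV(\kappa)=v(\kappa)_{F_k}P_k,\qquad V(\kappa)T=TV(N\kappa).
\end{equation}
We call $T$ the \emph{limit operator} of the tower. Let $E_0$ be the closure of $\bigcup_kF_k$. Notice that $TE\subseteq E_0$, and that $T$ is compact in setting (A).

\begin{theorem}\label{tower}
The limit operator $T$ of a tower is quasinilpotent. For every $X\in\G_T$ and every $k$ there is $a\in\R$ such that
\begin{equation}\label{local}
P_jXx=a_{F_j}P_jx\qquad(j\le k,\ x\in E_0).
\end{equation}
If in addition $TX=\mu XT$, then $ta-\mu at$ vanishes on $F_k$, and hence on every quotient module of $F_k$.
\end{theorem}

\begin{proof}
The kernel steps and Lemma \ref{perturb} show that the spectral radius of $T$ is at most $1/k$ for infinitely many $k$, so $T$ is quasinilpotent. Let $X\in\G_T$ satisfy (\ref{growth}).

First step: we claim that if $M\subseteq F_j$ is marked, then
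\begin{equation}\label{claim}
x\in\bigcup_lF_l\ \text{ and }\ P_jx\in M\quad\Longrightarrow\quad P_jXx\in M.
\end{equation}
Consider a kernel step at which $M$ is selected, with $k\ge c$ so large that $x\in F_k$. Then $x\in M_k$, so that $T_{k+1}^dx=0$. By the choice of $\delta_{k+1}$,
\[
\|x\|_{T,ks}\le2\|x\|_{T_{k+1},ks}\le2(ks)^{d-1}\Lambda\|x\|.
\]
On the other hand, $P_{k+1}T^d=T_{k+1}^d$ by (\ref{limit}), so Lemma \ref{kernel} gives $\pi P_k=\omega P_{k+1}T^d$ on $E$. Using (\ref{growth}) with $k$ in place of $c$, and then (\ref{choice}), we get
\begin{align*}
\dist(P_kXx,M_k)&=\|\omega P_{k+1}T^dXx\|\le\|\omega P_{k+1}\|\,s^{-d}\,\|Xx\|_{T,s}\\
&\le\|\omega P_{k+1}\|\,s^{-d}\,k\cdot2(ks)^{d-1}\Lambda\|x\|\le\|x\|/k .
\end{align*}
Applying $P_j$ yields $\dist(P_jXx,M)\le\|P_j\|\,\|x\|/k$. This holds for infinitely many $k$, and the claim follows.

Second step: put $X_j=P_jX|_{F_j}$. Apply (\ref{claim}) with $M=\{0\}$ to the vector $x-P_jx$. We obtain $P_jXx=X_jP_jx$ for $x\in\bigcup_lF_l$, and hence for $x\in E_0$. By (\ref{claim}) again, $X_j$ leaves invariant every marked submodule of $F_j$. Given $k$, choose a graph step $l\ge k$. Lemma \ref{graph}, applied to $X_{l+1}$, gives $a\in\R$ with $X_{l+1}|_{F_l}=a_{F_l}$, and so $X_l=a_{F_l}$. Since $P_j\colon F_l\to F_j$ is a module map for $j\le l$, we get (\ref{local}).

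Finally, if $x\in F_k$ then $Tx\in E_0$, so (\ref{limit}) and (\ref{local}) give $P_kTXx=(ta)_{F_k}x$ and $P_kXTx=(at)_{F_k}x$. This proves the last assertion.
\end{proof}

\section{The spectral radius algebra of a compact operator}
\label{sec:radius}

Lambert and Petrovic \cite{LP} associated with every Hilbert space operator $T$ an algebra $\B_T\supseteq\{T\}'$, its \emph{spectral radius algebra}. They strengthened Lomonosov's theorem by showing that $\B_T$ has a nontrivial invariant subspace when $T$ is compact and nonzero. For quasinilpotent $T$, their definition says that $X\in\B_T$ if and only if there is a constant $c$ with
\[
\|Xx\|_{T,s}\le c\,\|x\|_{T,s}\qquad(x\in E,\ s=1,2,\dots),
\]
and we adopt this definition on any Banach space. The \emph{Deddens algebra} $\mathcal D_T$ consists of the operators $X$ for which there is $c$ with $\|T^nXx\|\le c\|T^nx\|$ for all $n\ge0$ and all $x$. Clearly
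\[
\{T\}'\subseteq\mathcal D_T\subseteq\B_T\subseteq\G_T .
\]

The theorem of Lambert and Petrovic goes beyond that of Lomonosov only when $\B_T\ne\{T\}'$. This inequality has been established for several classes of nonscalar operators, including matrices \cite{BLPW} and $C_0$ contractions \cite{P}. We know of no earlier example of a nonzero compact operator for which it fails. The equality $\mathcal D_T=\{T\}'$ is the subject of the last problem in \cite{LLPZ}, where $T$ is the Ces\`aro operator on $L^p[0,\infty)$.

Recall that every separable, infinite dimensional Banach space has a \emph{Markushevich basis} \cite[Section 1.f]{LT}. This is a biorthogonal sequence $(e_i,e_i^*)$ such that the vectors $e_i$ span a dense subspace and the functionals $e_i^*$ separate points.

\begin{theorem}\label{radius}
Every separable, infinite dimensional Banach space $E$ carries an injective compact quasinilpotent operator $T$ such that
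\[
\{T\}'=\mathcal D_T=\B_T=\G_T .
\]
If $E$ has a Schauder basis, then $T$ can be chosen so that every member of this algebra is the strong limit of a sequence of polynomials in $T$.
\end{theorem}

\begin{proof}
Take $\K=\{0\}$, so that $\R=\C[t]$. Build a tower in setting (A) over a Markushevich basis, with trivial free steps. Let $X\in\G_T$. By Theorem \ref{tower}, for each $k$ there is a polynomial $p_k$ with $P_kX=p_k(t)_{F_k}P_k$. Hence
\[
P_kTX=(t\,p_k(t))_{F_k}P_k=P_kXT
\]
for all $k$, and $X$ commutes with $T$.

Suppose that $Tx=0$ with $x\ne0$. For any $f\in E^*$, the operator $X=f(\cdot)\,x$ satisfies $TX=0$, so it belongs to $\G_T$. Then $XT=0$, that is, $f\circ T=0$. This forces $T=0$, which is false because the graph steps with $m\ge2$ give $T_{k+1}\ne0$.

Now let $(e_i)$ be a Schauder basis. Let $d_k$ be the least integer with $t_{F_k}^{d_k}=0$. The expression $\|p(t)_{F_k}\|$ is a norm on the polynomials of degree less than $d_k$. We may therefore take $\delta_k$ so small that
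\[
\|p(T)-p(T_k)\|\le\|p(t)_{F_k}\|/k
\]
for all these polynomials. We may assume that $\deg p_k<d_k$. Then $|p_k(0)|\le\|p_k(t)_{F_k}\|\le\|P_k\|\,\|X\|$, which is bounded in $k$. It follows that $\|p_k(T)-p_k(T_k)\|\to0$, while
\[
p_k(T_k)=P_kXP_k+p_k(0)(I-P_k)\to X
\]
in the strong operator topology.
\end{proof}

\section{Compact operators with prescribed extended spectrum}
\label{sec:compact}

Theorem \ref{tower} describes an extended eigenoperator only at each finite level, and a finite dimensional nilpotent operator admits every scalar as an extended eigenvalue. Our next task is to use the free steps to make the unwanted solutions unbounded. The tool is Runge's theorem, in the following form. If $K$ and $L$ are disjoint compact subsets of $\C$ and $b>0$, then there is a rational function $q$, without poles on $K\cup L$, such that $|q|\le1$ on $K$ and $|q|\ge b$ on $L$.

\begin{proposition}\label{core}
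Let $(e_i,e_i^*)$ be a biorthogonal sequence for a Banach space $E$. Let $S\subseteq\C\setminus\{0\}$ be an $F_\sigma$ set containing $1$, and let $(\alpha_n)$ be a nonincreasing sequence of positive numbers. There is a tower in setting {\rm (A)} whose limit operator $T$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\|T-T_k\|\le\alpha_{n_{k+1}}$ for all $k\ge0$.
\item[{\rm (ii)}] For each $\lambda\in S$ there is $\kappa\in\K$ with $V(\kappa)\ne0$ and $TV(\kappa)=\lambda V(\kappa)T$.
\item[{\rm (iii)}] If $\mu\notin S$ and $TX=\mu XT$, then $e_i^*(Xe_l)=0$ for all $i$ and $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S=\bigcup_nK_n$ with each $K_n$ compact and nonempty. Let $\K_n=\ell^1(K_n)$, and let $N_n$ be multiplication by the function $1/\lambda$.

At step $k$ the dimension $n_{k+1}$ is known before the extension is placed. We take both $\varepsilon$ and $\delta_{k+1}$ at most $\alpha_{n_{k+1}}/2$, and this gives (i). The free steps are used to carry out a countable list of tasks of two types.

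\medskip
\noindent\emph{Task $n$}, for $n\ge1$. Add the direct summand $Q(\varphi,1)$, where $\varphi(\kappa)\in\C$ is the sum of the coordinates of the component of $\kappa$ in $\K_n$. If $\kappa\in\K_n$ is the unit mass at $\lambda\in K_n$, then $v(\kappa)u_0\ne0$ and $N\kappa=\lambda^{-1}\kappa$. Thus (ii) follows from (\ref{limit}).

\medskip
\noindent\emph{Task $(j,r)$}, for $j,r\ge1$. This task occupies two free steps, taken after $F_j$ has been built. Let $K$ be the union of the sets $K_n$ over the indices $n$ that are active for $F_j$, and let
\[
L=\{\mu\in\C\colon|\mu|\le r\text{ and }|\mu-\lambda|\ge1/r\text{ for all }\lambda\in K\}.
\]
For a bounded function $f$ on $K$ and $\kappa\in\K$, define $f\kappa\in\K$ by multiplying the active components of $\kappa$ by $f$ and deleting the others. Let $F_j^f$ be the space $F_j$ with the same action of $t$, and with $v(\kappa)$ acting as $v(f\kappa)_{F_j}$. This is a module, because multiplication by $f$ commutes with $N$.

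At the first of the two steps, say step $k$, place the direct sum of the modules $F_k$ and $F_j$. Let $J\colon F_j\to\spn\{e_i\colon n_k<i\le n_{k+1}\}$ be the resulting identification, and put
\[
\Gamma=\|J^{-1}\|\,\|P_{k+1}-P_k\|\,\|J\|.
\]
Only now choose a rational function $q=q_1/q_2$, where $q_1$ and $q_2$ are polynomials and $q_2$ has no zeros on $K\cup L$, such that
\[
|q|\le1\text{ on }K,\qquad |q|\ge r\Gamma\text{ on }L.
\]
Replace the summand $F_j$ by $F_j^q$, keeping the same $J$. Since $|q|\le1$ on $K$, every generator acts on $F_j^q$ as some generator acts on $F_j$. Hence the estimate of Lemma \ref{place} remains valid.

For the second step, let $t_{F_j}^d=0$ and let $D\ge1$ be a bound for the degrees of $q_1$ and $q_2$. Put $f_l(\lambda)=\lambda^l/q_2(\lambda)$. Add the direct summand $Q(\varphi,d+1)$, where
\[
\varphi(\kappa)=\bigl(v(f_1\kappa)_{F_j},\dots,v(f_D\kappa)_{F_j}\bigr)
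\]
is regarded as a map onto its finite dimensional range.

\medskip
It remains to prove (iii). Let $\mu\notin S$ and $TX=\mu XT$; in particular $\mu\ne1$. Fix $j\geq 1$. The compact set $K$ depends only on $j$ and lies in $S$, so $\mu\in L$ for all large $r$. Fix such an $r$, and keep the notation of task $(j,r)$. Apply Theorem \ref{tower} at a level beyond both steps of that task, and write the resulting element $a$ as in (\ref{element}). By Lemma \ref{test},
\begin{equation}\label{vanish}
p_i=0,\qquad v\bigl(f_l\,(\kappa_i-\mu N\kappa_i)\bigr)_{F_j}=0\qquad(0\le i<d,\ 1\le l\le D).
\end{equation}
The polynomial $q_1(\lambda)q_2(\mu)-q_1(\mu)q_2(\lambda)$ in the variable $\lambda$ has degree at most $D$ and vanishes at $\mu$. Hence there are scalars $c_l$ such that
\[
q(\lambda)-q(\mu)=\Bigl(1-\frac\mu\lambda\Bigr)\sum_{l=1}^Dc_lf_l(\lambda)\qquad(\lambda\in K).
\]
Together with (\ref{vanish}), this gives $v(q\kappa_i)_{F_j}=q(\mu)\,v(\kappa_i)_{F_j}$ for $i<d$. Since $t_{F_j}^d=0$ and $p(t)_{F_j}=0$, it follows that
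\[
a_{F_j^q}=q(\mu)\,a_{F_j}.
\]
On the other hand, (\ref{local}) gives $a_{F_j}=P_jX|_{F_j}$ and $a_{F_j^q}=J^{-1}(P_{k+1}-P_k)XJ$. Therefore
\[
\bigl\|P_jX|_{F_j}\bigr\|\le\frac{\Gamma\|X\|}{|q(\mu)|}\le\frac{\|X\|}{r}.
\]
Letting $r\to\infty$ yields $P_jX|_{F_j}=0$. The graph steps ensure that $n_j\to\infty$, so (iii) follows.
\end{proof}

Recall that the $n$th \emph{approximation number} $a_n(T)$ is the distance from $T$ to the operators of rank less than $n$. On a Hilbert space these are the singular values.

\begin{theorem}\label{compact}
Let $E$ be a separable, infinite dimensional Banach space and let $S\subseteq\C$. The following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $S$ is an $F_\sigma$ set and $1\in S$.
\item[{\rm (b)}] $S=\Ext(T)$ for some compact operator $T$ on $E$.
\item[{\rm (c)}] For every sequence $(\alpha_n)$ of positive numbers there is a compact quasinilpotent operator $T$ on $E$ with $\Ext(T)=S$ and $a_n(T)\le\alpha_n$ for all $n$.
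\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{fsigma}. Assume (a). We may suppose that $(\alpha_n)$ is nonincreasing. Fix a Markushevich basis $(e_i,e_i^*)$ of $E$.

If $0\notin S$, let $T$ be given by Proposition \ref{core}. Properties (ii) and (iii) show that $\Ext(T)=S$. If $n_k<n\le n_{k+1}$, then $T_k$ has rank less than $n$, so that $a_n(T)\le\alpha_{n_{k+1}}\le\alpha_n$ by (i).

If $0\in S$, apply Proposition \ref{core} to the space $E^*$, the biorthogonal sequence $(e_i^*,e_i)$ and the $F_\sigma$ set
\[
S'=\{1/\lambda\colon\lambda\in S,\ \lambda\ne0\}.
\]
The finite rank operators in that construction are linear combinations of the maps $f\mapsto f(e_l)e_i^*$. They are adjoints of operators on $E$, and so are their norm limits. Thus the limit operator is $T^*$ for some compact quasinilpotent $T\in\B(E)$, and $a_n(T)\le\alpha_n$ as before.

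For $\lambda\ne0$, the equation $TX=\lambda XT$ is equivalent to $T^*X^*=\lambda^{-1}X^*T^*$. Since each $V(\kappa)$ is an adjoint, (ii) shows that $S\setminus\{0\}\subseteq\Ext(T)$. If $\mu\notin S$ and $TX=\mu XT$, then (iii), applied to $X^*$ and $1/\mu$, gives $e_l^*(Xe_i)=0$ for all $i$ and $l$, so that $X=0$. Finally, the identity $P_1T^*=T_1$ on $E^*$ says that $T$ leaves $\spn\{e_1,\dots,e_{n_1}\}$ invariant and is nilpotent on it. Hence $T$ has a nontrivial kernel, and a rank one operator with range in $\ker T$ shows that $0\in\Ext(T)$.
\end{proof}

The case $S=\{1\}$ answers \cite[Question 4.3]{S} for all separable, infinite dimensional spaces. Since every operator on a reflexive space is weakly compact, Proposition \ref{fsigma} also gives the following.

\begin{corollary}\label{reflexive}
Let $E$ be a separable, infinite dimensional Hilbert space or, more generally, reflexive Banach space. A set $S\subseteq\C$ is the extended spectrum of a bounded operator on $E$ if and only if $S$ is an $F_\sigma$ set containing $1$.
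\end{corollary}

\section{Bounded operators with prescribed extended spectrum}
\label{sec:analytic}

Kaufman \cite{K} proved the following result about the point spectrum $\sigma_p$.

\begin{theorem}[Kaufman]\label{kaufman}
Every bounded analytic subset of $\C$ is the point spectrum of a bounded operator on a separable Banach space.
\end{theorem}

We need an invertible version of it.

\begin{lemma}\label{invertible}
Let $A$ be an analytic subset of $\{z\colon1/n\le|z|\le n\}$. There is an invertible operator on a separable Banach space whose point spectrum is $A$.
\end{lemma}

\begin{proof}
Let $H\in\B(W)$ be given by Theorem \ref{kaufman}. Consider the separable Banach space of all sequences $(w_i)_{i\ge0}$ in $W$ such that $Hw_{i+1}=w_i$ for all $i$ and $\sum_i(2n)^{-i}\|w_i\|<\infty$. The operator $H$ acts on it coordinatewise, and the backward shift is a bounded inverse. If $Hw=zw$ with $z\in A$ and $w\ne0$, then $(z^{-i}w)$ is an eigenvector for $z$. Conversely, any nonzero coordinate of an eigenvector is an eigenvector of $H$ for the same eigenvalue.
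\end{proof}

\begin{theorem}\label{analytic}
A set $S\subseteq\C$ is the extended spectrum of a bounded operator on some nonzero separable Banach space if and only if $S$ is analytic and $1\in S$. The operator can be chosen quasinilpotent.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{suslin}. Conversely, let $S$ be analytic with $1\in S$. By Lemma \ref{invertible} we can choose separable spaces $\K_n$ and invertible operators $N_n$ with
\[
\sigma_p(N_n)=\{1/\lambda\colon\lambda\in S,\ 1/n\le|\lambda|\le n\}.
\]
Then $I-\mu N$ is injective on $\K$ for every $\mu\notin S$.

First case: $0\notin S$. Build a tower in setting (B), with trivial free steps. Given $\lambda\in S$, choose $n$ and $0\ne\kappa\in\K_n$ with $N\kappa=\lambda^{-1}\kappa$. At a graph step with $m\ge n$ we have $v(\kappa)u_0\ne0$. By (\ref{limit}), $V(\kappa)$ is an extended eigenoperator for $\lambda$.

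Now let $\mu\notin S$ and $TX=\mu XT$. Fix $j$, and choose a graph step $k\ge j$ so late that its integer $m$ satisfies $t_{F_j}^{m-1}=0$. Let $a$ be given by Theorem \ref{tower} at level $k+1$. The projection $\varphi$ used at step $k$ commutes with $N$, so Lemma \ref{test} gives
\[
p_i=0,\qquad(I-\mu N)\varphi(\kappa_i)=0\qquad(0\le i\le m-2).
\]
Hence $\varphi(\kappa_i)=0$ for these $i$. No index larger than $m$ is active for $F_j$, and therefore $a_{F_j}=0$. Thus $P_jX=0$ for all $j$, and $X=0$.

Second case: $0\in S$. Passing to adjoints would not preserve separability, so we build a sequence in which each $F_k$ is a \emph{submodule} of $F_{k+1}=F_k\oplus C$, and we use ranges of powers in place of kernels. The space $E$ and the projections $P_k$ are defined as in setting (B).

A generator now acts by $g(w,c)=(g_{F_k}w+g'c,\ g_Cc)$, where $C$ carries the structure of the quotient module. Give $C$ the equivalent norm $\|c\|_\theta=\sup\theta^{-1-l}\|hc\|$, where $h$ runs over the products of $l\ge0$ generators acting on this quotient. Then $g_C$ and $g'$ have norm $O(\theta)$, so the conclusion of Lemma \ref{place} still holds. With tolerances as before, we obtain limits $T$ and $V(\kappa)$ that restrict to $t_{F_k}$ and $v(\kappa)_{F_k}$ on each $F_k$, and $\|T-T_k\|\le\delta_k$. We take $\delta_k$ as in Lemma \ref{perturb} for $R=T_k$ and $\sigma=k$, so that $T$ is quasinilpotent.

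The even steps are graph steps, exactly as in setting (B). At each odd step $k$ we select a marked submodule $M\subseteq F_k$, in such a way that each one is selected infinitely often. Let $t_{F_k}^d=0$, and define $F_{k+1}=F_k\oplus M^d$ by
\begin{align*}
t(w,f_1,\dots,f_d)&=(tw+f_1,\ f_2,\dots,f_d,\ 0),\\
v(\kappa)(w,f_1,\dots,f_d)&=\bigl(v(\kappa)w,\ v(N^{-1}\kappa)f_1,\dots,v(N^{-d}\kappa)f_d\bigr).
\end{align*}
Both $v(\kappa)t$ and $t\,v(N\kappa)$ send $(w,f_1,\dots,f_d)$ to
\[
\bigl(v(\kappa)(tw+f_1),\ v(N^{-1}\kappa)f_2,\dots,v(N^{1-d}\kappa)f_d,\ 0\bigr),
\]
and $t^d(w,f_1,\dots,f_d)=(\sum_it^{d-i}f_i,0,\dots,0)$. Thus $F_{k+1}$ is a module and the range of $t^d$ is $M$. After renorming, there is $b\ge1$ such that every $x\in M$ equals $T^dz$ for some $z\in F_{k+1}$ with $\|z\|\le b\|x\|$; take $z=(0,\dots,0,x)$. We choose $\delta_{k+1}$ so small that $\|T^d-T_{k+1}^d\|\le1/(bk^{d+2})$.

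Let $\mu\notin S$ and $TX=\mu XT$, so that $\mu\ne0$. Let $M$ be marked, and consider a step at which it is selected, with $k\ge\|X\|$ and $k\ge1/|\mu|$. For $x\in M$ we have $Xx=\mu^{-d}T^dXz$ and $T_{k+1}^dXz\in M$. Hence
\[
\dist(Xx,M)\le|\mu|^{-d}\,\|T^d-T_{k+1}^d\|\,\|X\|\,b\|x\|\le\|x\|/k .
\]
It follows that $XM\subseteq M$. At a graph step, both summands of $F_{l+1}=F_l\oplus Q$ are marked, so $X$ preserves $F_{l+1}$, and Lemma \ref{graph} shows that $X|_{F_l}=a_{F_l}$ for some $a\in\R$. Consequently, for each $k$ there is $a\in\R$ such that $X|_{F_k}=a_{F_k}$, and $ta-\mu at$ vanishes on $F_k$ and on its submodules. The argument of the first case now gives $X|_{F_j}=0$ for all $j$, so that $X=0$.

As in the first case, the operators $V(\kappa)$ show that $S\setminus\{0\}\subseteq\Ext(T)$. Finally, $0\in\Ext(T)$ because $T$ is nilpotent on $F_1\ne\{0\}$.
\end{proof}

In particular, the extended spectrum of an operator on a separable Banach space need not be a Borel set.

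We end this section with a remark on conventions. Shkarin \cite{S} uses the equation $XT=\lambda TX$. This inverts the nonzero extended eigenvalues, and it makes $0$ an extended eigenvalue exactly when the range of $T$ is not dense. Our operators with $0\notin S$ do not have dense range, because $P_1T=T_1$ does not map onto $F_1$. Those with $0\in S$ do have dense range. In Theorem \ref{compact} this follows from (iii) with $\mu=0$, and in Theorem \ref{analytic} the range of $T$ contains every marked submodule. Thus all three characterizations hold under either convention.

\section{Some open questions}
\label{sec:problems}

The construction always produces quasinilpotent operators, and in Theorem \ref{analytic} it gives little control over the space. It leaves the following questions unanswered.
\begin{enumerate}
\item The extended spectrum of an invertible operator on a separable Hilbert space is an $F_\sigma$ set that contains $1$ and lies in a compact subset of $\C\setminus\{0\}$. Does every such set occur?
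\item Is every analytic set containing $1$ the extended spectrum of an operator on $\ell^1$, or on $c_0$?
\item Which sets are the extended spectra of subnormal operators?
\end{enumerate}

\end{document}
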